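\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\hgt}{\operatorname{hgt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wide}{\operatorname{wide}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Cl}{\mathsf{Cluster}}

\title[A short proof of the mass gap]{A short proof of the mass gap for
finite connections in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

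\begin{document}

\begin{abstract}
Consider Bernoulli bond percolation on $\Z^d$, with $d\ge3$ and $p>p_c$.
Fribergh and Hammond have shown that, in every direction, the irreducible
pieces of a long finite cluster obey an exponential mass gap, and that such
a cluster has a positive density of renewal points except with exponentially
small conditional probability. We give a short proof of both theorems. It
takes from percolation theory only the classical tail bounds on the diameter
and the volume of a finite cluster.

The cluster is cut in two ways. A crude cut yields an approximate
submultiplicativity, which shows that most cross-sections have bounded
diameter. A cut at one such cross-section then yields a differential
inequality $Z'\le CZ^2$, which carries a generating function past the
critical tilt. We also recover the sharp point-to-plane asymptotics and the
Ornstein--Zernike formula with its real-analytic amplitude.
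\end{abstract}

\maketitle

\section{Introduction}

The decay of pair correlations predicted by Ornstein and Zernike~\cite{OZ}
comes from a renewal equation. In percolation, the equation is obtained by
chopping a long cluster at its bottlenecks into irreducible pieces. The
prediction can be verified once there is a \emph{mass gap}, meaning that a
long irreducible piece is exponentially less likely than a cluster of the
same length. Below the critical point, this programme was completed in all
directions by Campanino and Ioffe~\cite{CI}, and for random-cluster models
by Campanino, Ioffe and Velenik~\cite{CIV}.

Above the critical point, the rare object is a long cluster that is finite.
Its occurrence is not a monotone event. Moreover, two strands that run side
by side share closed boundary edges, so that their costs do not simply add.
In dimension $d\ge3$, Fribergh and Hammond~\cite{FH26} recently proved the
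mass gap throughout the supercritical phase. They resample the conditioned
cluster at linearly many heights, and most of their long paper is spent
controlling how these resamplings interact.

In this article, we prove their theorems by means of two cuts, each made at
a single level. The whole proof of the mass gap and of renewal abundance is
contained in Sections~\ref{s.animals}--\ref{s.gap}. We now set up the
notation, which follows~\cite{FH26}, and state the results.

\subsection{Renewal points, sausages and the mass gap}

Throughout, $d\ge3$, $p\in(p_c(d),1)$, and $\PP$ is bond percolation on
$\Z^d$ with parameter~$p$. Write $\cC$ for the vertex set of the open
cluster of the origin. Fix a unit vector $\ell\in\R^d$. The \emph{height} of
$x$ is $h(x)=x\cdot\ell$. Set $r=\max_i|\ell_i|\in(0,1]$, so that the
heights of neighbours differ by at most~$r$.

Order $\Z^d$ by height, breaking ties lexicographically in a fixed basis
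of~$\ell^\perp$. This order is invariant under translations. The
\emph{base} and \emph{head} of a finite set $A$ are its least and greatest
elements, and $\hgt(A)$ is the difference of their heights. The \emph{band}
of $x$ is the set of vertices with height in $(h(x)-r,h(x)]$. We call
$x\in A$ a \emph{renewal point} of $A$ if its band contains no other element
of~$A$. The set of renewal points is $R(A)$, and their heights are the
\emph{renewal levels}. Distinct renewal points differ in height by at
least~$r$. These terms apply to a subgraph through its vertex set.

The \emph{slab} between heights $a<b$ is the graph formed by the edges whose
greater endpoint height lies in $(a,b]$. A \emph{string} from $x$ to $y$,
where $h(x)<h(y)$, is a finite connected subgraph $S$ of the slab between
$h(x)$ and $h(y)$ that has $x$ and $y$ among its renewal points. It is a
\emph{sausage} if it has no others. Let $\mathsf O(S)$ be the event that $S$
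is the open component of $x$ in this slab. For an interval $I$, let $\Str_I$
be the union of the events $\mathsf O(S)$ over strings from the origin with
height in~$I$. Let $\Cl_I$ be the event that $\cC$ is finite, has base~$0$,
and satisfies $\hgt(\cC)\in I$.

\begin{theorem}[Mass gap]\label{t.gap}
The limit
\[
 \zeta=-\lim_{u\to\infty}u^{-1}\log\PP\bigl(\Str_{[u,u+r)}\bigr)
\]
exists and lies in $(0,\infty)$. The weights
$\mu(S)=e^{\zeta\hgt(S)}\PP(\mathsf O(S))$ form a probability measure on the
sausages from the origin, and $\E_\mu\bigl[e^{\theta\hgt(S)}\bigr]<\infty$
for some $\theta>0$.
\end{theorem}

\begin{theorem}[Renewal abundance]\label{t.abundance}
There are $c_0,c,C>0$ such that, for all large $u$,
\[
 \PP\bigl(|R(\cC)|\ge c_0u\bigm|\Cl_{[u,u+3r]}\bigr)\ge1-Ce^{-cu}.
\]
\end{theorem}

\subsection{Sharp asymptotics}

Classical renewal theory turns the mass gap into two asymptotic formulas.
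The first concerns connection to a distant hyperplane.

\begin{theorem}[Point-to-plane asymptotics]\label{t.plane}
There is $\kappa\in(0,\infty)$ with the following property. If
$h(\Z^d)=\delta\Z$ for some $\delta>0$, then
$\PP(\Cl_{\{u\}})=\kappa e^{-\zeta u}(1+O(e^{-cu}))$ for $u\in\delta\N$ and
some $c>0$. Otherwise, $\PP(\Cl_{[u,\infty)})=\kappa e^{-\zeta u}(1+o(1))$
as $u\to\infty$.
\end{theorem}

For the second, set $\tau(x)=\PP(x\in\cC,\,|\cC|<\infty)$. Let $\cD$ be the
set of $w\in\R^d$ for which $\sum_xe^{w\cdot x}\tau(x)$ is finite, and let
$\cW$ be its closure. Put $\xi(x)=\sup_{w\in\cW}w\cdot x$ and
$K_\xi=\{x:\xi(x)\le1\}$.

\begin{theorem}[Ornstein--Zernike formula]\label{t.oz}
There is a positive real-analytic function $\Psi$ on the unit sphere such
that, uniformly in $\hat x=x/|x|$ as $|x|\to\infty$,
\[
 \tau(x)=\Psi(\hat x)\,|x|^{-(d-1)/2}e^{-\xi(x)}\,(1+o(1)).
\]
The bodies $\cW$ and $K_\xi$ are strictly convex and have real-analytic
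boundaries.
\end{theorem}

\subsection{Related work}

The four theorems are those of Fribergh and
Hammond~\cite[Theorems~1.1--1.4]{FH26}, and only the proof is new. These
authors had earlier obtained the rate $\zeta$ in~\cite{FH14}, and a
stretched-exponential tail for the sausage height in~\cite{FH24}. None of
their results is assumed below. Our preparatory Section~\ref{s.animals} and
concluding Section~\ref{s.oz} are, however, condensed forms of the renewal
arguments in~\cite[Chapters~14 and~15]{FH26}, which follow the scheme
of~\cite{CI}. For $p$ near one, the Ornstein--Zernike formula goes back to
Braga, Procacci and Sanchis~\cite{BPS} and to Campanino and
Gianfelice~\cite{CG}. In the plane, the power-law correction is
different~\cite{CIL}.

The work closest in method is that of Aoun and Khettabi~\cite{AK}, who
proved the Ornstein--Zernike formula for all $p>p_c$ with a continuous
amplitude. They use a bound on the volume of the cluster to find surfaces
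that it crosses in few edges, and our first cut is located in the same way.
Their volume bound is linear. It is derived from~\cite{FH24} and fails with
stretched-exponential conditional probability, so it does not deliver the
mass gap. We make do with a superlinear bound whose failure is
superexponentially rare.

Several older ideas appear. Subadditivity with a sublinear error is due to
de Bruijn and Erd\H{o}s~\cite{dBE} and Hammersley~\cite{Ham}. The
normalisation of irreducible pieces comes from Kesten's work on
self-avoiding walk~\cite{Kes}. The plan of first finding many narrow places
and then performing local surgery is that of~\cite{CI}, and is akin to the
pattern theorem of~\cite{Kes}. We integrate an inequality $Z'\le CZ^2$ as
Aizenman and Newman~\cite{AN} did for the subcritical susceptibility.

\medskip
\noindent\textbf{Organisation.} Section~\ref{s.overview} is an informal
guide. Section~\ref{s.animals} sets up a generating function for clusters.
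Sections~\ref{s.necks} and~\ref{s.gap} make the two cuts and prove
Theorems~\ref{t.gap} and~\ref{t.abundance}. Section~\ref{s.oz} derives
Theorems~\ref{t.plane} and~\ref{t.oz}. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\section{The two cuts in overview}\label{s.overview}

Weight each finite cluster by its probability, by $e^{s\hgt}$, and by a
penalty $e^{-\lambda}$ for each renewal point. Call the total $Z(s)$. It is
finite at $s=\zeta$ for a soft reason: the tilted sausage weights sum to at
most one. Theorems~\ref{t.gap} and~\ref{t.abundance} both follow if $Z$ is
finite slightly beyond~$\zeta$.

Differentiating in $s$ amounts to marking a level of the cluster. If a
cluster could be divided at the marked level into two clusters at bounded
cost, we would have $Z'\le CZ^2$, and a function obeying this inequality
needs a positive time to blow up. Such a division is possible at a
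\emph{neck}, a level whose cross-section has bounded diameter. We simply add
a solid cube to each half.

It remains to see that most levels are necks, and here a much cruder cut is
enough. Outside a negligible event, a cluster of height $u$ has at most
$u^{5/3}$ vertices. Some level in its middle third is then crossed by only
$O(u^{2/3})$ edges, and cutting there costs $\exp\{O(u^{2/3}\log u)\}$. We
take the resulting pieces to be components in the lattice, rather than in
the open graph. Strands that touch then stay in one piece, and different
pieces share no boundary edge away from the cut. As the exponent in the cost
is sublinear, an estimate on necks at one large scale propagates to all
larger scales. At that one scale the estimate is trivial, because the
permitted diameter of a neck may be chosen after the scale.

\section{Animals, strings and the critical tilt}\label{s.animals}

We first recall the two estimates on which the proof rests. For some
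$c,C>0$ and all $n\ge1$,
\begin{align}
 \PP\bigl(|\cC|<\infty,\ \diam(\cC)\ge n\bigr)&\le Ce^{-cn},
   \label{e.diam}\\
 \PP\bigl(n\le|\cC|<\infty\bigr)&\le Ce^{-cn^{(d-1)/d}}.\label{e.vol}
\end{align}
Here $\diam$ is Euclidean diameter. The first bound is due to Chayes, Chayes
and Newman~\cite{CCN} and the second to Kesten and Zhang~\cite{KZ}. Both
hold for every $p>p_c$ by the theorem of Grimmett and Marstrand~\cite{GM};
see \cite[Theorems~8.18, 8.21 and~8.65]{Gri}.

\subsection{The weight of an animal}

An \emph{animal} is a finite, non-empty, connected subset of~$\Z^d$. Let
$\cA$ be the set of animals with base~$0$. It contains exactly one translate
of each animal. Write $E(A)$ and $\partial A$ for the sets of lattice edges
with two endpoints, and with exactly one endpoint, in~$A$. An edge set
\emph{spans} $A$ if those of its edges that lie in $E(A)$ connect~$A$. With
$\omega$ the set of open edges, put
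\[
 \rho(A)=\PP(\omega\text{ spans }A),\qquad
 q(A)=(1-p)^{|\partial A|-2d}\rho(A).
\]
Then $q(\{0\})=1$, and
\begin{equation}\label{e.q}
 \PP(\cC=A)=(1-p)^{2d}q(A)\qquad\text{for every animal }A\ni0.
\end{equation}
Thus \eqref{e.diam} and \eqref{e.vol} bound the corresponding sums of $q$
over~$\cA$. Finite energy will be used in the following form. For a fixed
$F\subseteq E(A)$, the event that $\omega\cup F$ spans $A$ is independent of
the states in $F$, and so
\begin{equation}\label{e.energy}
 \PP(\omega\cup F\text{ spans }A)\le p^{-|F|}\rho(A).
\end{equation}

\begin{lemma}[Strings as animals]\label{l.strings}
An animal $A$ is the vertex set of a string if and only if $|A|\ge2$ and its
base and head are renewal points. In this case, the sum of
$\PP(\mathsf O(S))$ over strings $S$ with vertex set $A$ equals $q(A)$.
Moreover, for $u>0$, $\PP(\Str_{[u,u+r)})$ is the sum of $q(A)$ over such
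$A\in\cA$ with $\hgt(A)\in[u,u+r)$.
\end{lemma}

\begin{proof}
The vertices of a string from $x$ to $y$ have heights in $(h(x)-r,h(y)]$.
Since $x$ and $y$ are renewal points, they are the base and the head.
Conversely, let $A$ be as stated, with base $x$ and head~$y$. Its other
vertices have heights in $(h(x),h(y)-r]$. Hence $E(A)$ lies in the slab, and
$A$ is the vertex set of a string. The edges of $\partial A$ outside the
slab are $\{x,x+z\}$ for the unit lattice vectors $z$ with $h(z)\le0$, and
$\{y,y+z\}$ for those with $h(z)>0$. There are $2d$ of them. The open
component of $x$ in the slab therefore has vertex set $A$ with probability
$q(A)$.

Finally, two distinct strings from $0$ with heights in $[u,u+r)$ cannot both
occur. If their heights are equal, each is the component of $0$ in the same
slab. If not, the shorter is contained in the taller, and its head lies in
the band of the taller one's head.
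\end{proof}

From now on we identify strings and sausages with their vertex sets.

\begin{lemma}[Splitting at a renewal point]\label{l.split}
For an animal $A$ and $x\in R(A)$, set $A_1=\{y\in A:h(y)\le h(x)\}$ and
$A_2=\{x\}\cup\{y\in A:h(y)>h(x)\}$. These are animals, and
\[
 q(A)=q(A_1)q(A_2),\qquad R(A)=R(A_1)\cup R(A_2).
\]
Every pair of animals for which $x$ is the head of the first, the base of
the second, and a renewal point of both, arises in this way from its union.
\end{lemma}

\begin{proof}
Heights in $A_1\setminus\{x\}$ are at most $h(x)-r$, while those in
$A_2\setminus\{x\}$ exceed $h(x)$. No edge joins these two sets, so $A_1$
and $A_2$ are connected and $E(A)$ is the disjoint union of $E(A_1)$ and
$E(A_2)$. Thus $\rho$ is multiplicative, and
$|\partial A|-2d=2d(|A|-1)-2|E(A)|$ is additive. The band of a point of
$A_i$ meets $A$ only within $A_i$, which gives the claim about $R(A)$. The
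last assertion is immediate from the definitions.
\end{proof}

\subsection{The generating function}

For $s,\lambda\ge0$, define
\[
 Z(s,\lambda)=\sum_{A\in\cA}q(A)\,e^{s\hgt(A)-\lambda|R(A)|},\qquad
 \Lambda(s)=\sum_{\text{sausages }A\in\cA}q(A)\,e^{s\hgt(A)}.
\]
We now \emph{define}
\[
 \zeta=\sup\{s\ge0:Z(s,0)<\infty\}.
\]
That this number is the limit in Theorem~\ref{t.gap} will be checked in
Section~\ref{ss.main}. Fix a unit lattice vector $v$ with $h(v)=r$, and note
that $\{0,v\}$ is a sausage.

\begin{lemma}[The critical tilt]\label{l.critical}
We have $0<\zeta<\infty$ and $\Lambda(\zeta)\le1$. Moreover,
$Z(\zeta,\lambda)<\infty$ for every $\lambda>0$, and $Z(s,0)<\infty$
whenever $\Lambda(s)<1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.split}, the strings in $\cA$ made of $m$ sausages contribute
$\Lambda(s)^m$ to $Z(s,0)$. Hence $Z(s,0)<\infty$ forces $\Lambda(s)<1$.
Since $\Lambda(s)\ge q(\{0,v\})e^{sr}$, we find that $\zeta<\infty$. By
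\eqref{e.diam}, $\zeta>0$. Monotone convergence then gives
$\Lambda(\zeta)\le1$.

Given an animal $A$ with base $x$ and head $y$, let
\begin{equation}\label{e.extend}
 A'=A\cup\{x-v,\,y+v\}.
\end{equation}
Its renewal points are those of $A$ and the two new vertices, so it is a
string made of $|R(A)|+1$ sausages. It determines $A$, it is taller than
$A$, and $q(A')\ge p^2(1-p)^{4d}q(A)$. Consequently,
\[
 Z(s,\lambda)\le C\sum_{m\ge1}e^{-\lambda(m-1)}\Lambda(s)^m,
\]
which yields the remaining claims.
\end{proof}

\section{The crude cut and the scarcity of wide levels}\label{s.necks}

The \emph{cross-section} of an animal $A$ at level $t\in\R$ is
$A[t]=\{x\in A:|h(x)-t|\le1\}$. Given an integer $M\ge2$, call $t$
\emph{wide} for $A$ if two points of $A[t]$ are at distance greater
than~$M$. Let $\wide(A)$ be the Lebesgue measure of the set of wide levels.
Note that $\wide(A)\le\hgt(A)+2$, and that $\wide(A)=0$ if $\diam(A)\le M$.
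Here is the result of this section.

\begin{proposition}[Wide levels are scarce]\label{p.wide}
For a suitable choice of $M$ and all large integers $u$,
\[
 \sum_{A\in\cA\,:\ \hgt(A)\ge u,\ \wide(A)\ge u/2}q(A)\le e^{-1.1\zeta u}.
\]
\end{proposition}

To \emph{cut} $A$ at level $t$ is to divide it into
\[
 A^-=\{x\in A:h(x)\le t\}\qquad\text{and}\qquad A^+=\{x\in A:h(x)>t\}.
\]
We do so only when both parts are non-empty. The \emph{crossing edges} are
the lattice edges that join $A^-$ to $A^+$, and their endpoints lie in
$A[t]$. The \emph{pieces} are the connected components of $A^-$ and of $A^+$
as subsets of the lattice. Since $A$ is connected, each piece contains an
endpoint of a crossing edge.

\begin{lemma}[The cost of a cut]\label{l.cut}
If a cut of $A$ has $k$ crossing edges and pieces $A_1,\dots,A_m$, then
$m\le k+1$ and
\[
 q(A)\le(C|A|)^k\prod_{i=1}^mq(A_i),
\]
where $C$ depends only on $d$ and $p$.
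\end{lemma}

\begin{proof}
Deleting $k$ edges from a connected graph leaves at most $k+1$ components,
so $m\le k+1$. For the same reason, if $\omega$ spans $A$, then the open
edges in $\bigcup_iE(A_i)$ divide $A$ into at most $k+1$ components. Each
$A_i$ being connected in the lattice, there is then a set
$F\subseteq\bigcup_iE(A_i)$ of at most $k$ edges such that $\omega\cup F$
spans every~$A_i$. There are at most $(d|A|)^j$ choices of $F$ with $|F|=j$.
By independence and~\eqref{e.energy},
\[
 \rho(A)\le\sum_{j=0}^k(d|A|/p)^j\prod_i\rho(A_i)
 \le(1+d|A|/p)^k\prod_i\rho(A_i).
\]
The crossing edges are the only lattice edges between distinct pieces. Hence
$\sum_i|\partial A_i|=|\partial A|+2k$, and so
$\sum_i(|\partial A_i|-2d)\le|\partial A|-2d+2k$. The lemma follows with
$C=(1+d/p)(1-p)^{-2}$.
\end{proof}

Put $\gamma=0.4\zeta$, and set
\[
 G(u)=\sum_{A\in\cA\,:\ \hgt(A)\ge u}q(A)\,e^{\gamma\wide(A)},\qquad
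 C_0=\sum_{A\in\cA}q(A)\,e^{\gamma(\hgt(A)+2)}.
\]
Then $G(u)\le C_0<\infty$, because $\gamma<\zeta$. It is essential that the
constants in the next lemma do not depend on~$M$.

\begin{lemma}[Approximate submultiplicativity]\label{l.submult}
There are $C_1$ and $u_0$, independent of $M$, such that, for every integer
$u\ge u_0$,
\[
 G(u)\le e^{-\zeta u}+e^{C_1u^{2/3}\log u}
 \max_{t\in\Z\cap[u/3,\,2u/3]}G(t-1)\,G(u-t-1).
\]
\end{lemma}

\begin{proof}
Since $d\ge3$, the exponent in~\eqref{e.vol} is at least $2/3$. By the
Cauchy--Schwarz inequality, the animals with $|A|>u^{5/3}$ contribute to
$G(u)$ at most
\[
 e^{2\gamma}Z(2\gamma,0)^{1/2}\bigl(Ce^{-cu^{10/9}}\bigr)^{1/2}.
\]
As $2\gamma<\zeta$, this is at most $e^{-\zeta u}$ for large $u$.

Now let $A\in\cA$ satisfy $\hgt(A)\ge u\ge12$ and $|A|\le u^{5/3}$. Each of
the at most $du^{5/3}$ edges of $E(A)$ is a crossing edge for at most one
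integer level, and $[u/3,2u/3]$ contains at least $u/4$ integers. We may
thus cut $A$ at an integer $t\in[u/3,2u/3]$ with at most $k=4du^{2/3}$
crossing edges. Label the pieces $A_1,\dots,A_m$ so that $A_1$ contains the
base of $A$ and $A_2$ contains its head. Both meet $A[t]$, whence
\[
 \hgt(A_1)\ge t-1,\qquad\hgt(A_2)\ge u-t-1.
\]
Consider a level $t'$ with $|t'-t|>1$ such that $A[t']$ meets none of
$A_3,\dots,A_m$. Then $A[t']$ equals $A_1[t']$ or $A_2[t']$. Therefore
\[
 \wide(A)\le2+\wide(A_1)+\wide(A_2)+\sum_{i=3}^m(\hgt(A_i)+2).
\]
Combining this with Lemma~\ref{l.cut}, we obtain
\[
 q(A)e^{\gamma\wide(A)}\le e^{2\gamma}(Cu^{5/3})^k
 \prod_{i=1}^2q(A_i)e^{\gamma\wide(A_i)}
 \prod_{i=3}^mq(A_i)e^{\gamma(\hgt(A_i)+2)}.
\]
The animal $A$ is determined by the translates of its pieces that lie
in~$\cA$, together with the positions of the bases of $A_2,\dots,A_m$. These
positions may be chosen in at most $(2u^{5/3}+1)^{dk}$ ways. Summing over
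the translates gives at most $G(t-1)G(u-t-1)C_0^{m-2}$. There are at most
$u$ values of $t$ and at most $k$ values of~$m$. All the prefactors together
are at most $e^{C_1u^{2/3}\log u}$.
\end{proof}

This lemma is the only place where $d\ge3$ is needed. When $d=2$, the
bound~\eqref{e.vol} permits a volume of order $u^2$, and so a cut with order
$u$ crossing edges.

\begin{proof}[Proof of Proposition~\ref{p.wide}]
Put $a=0.9\zeta$ and $g(u)=\exp\{-au-u^{3/4}\}$. We will choose an integer
$L$, and then $M$, so that
\begin{equation}\label{e.induct}
 G(u)\le g(u)\qquad\text{for all integers }u\ge L.
\end{equation}
This suffices, since the sum in the proposition is at most
$e^{-\gamma u/2}G(u)=e^{-0.2\zeta u}G(u)$.

Take $L\ge\max\{u_0,12\}$ so large that, for all $u\ge L$,
\begin{gather}
 \sum_{A\in\cA\,:\ \hgt(A)\ge u}q(A)\le\tfrac12g(u),\qquad
 e^{-\zeta u}\le\tfrac12g(u),\label{e.L1}\\
 (u-2)(2u/3)^{-1/4}\ge1.1\,u^{3/4},\qquad
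 \exp\{C_1u^{2/3}\log u+2a-0.1\,u^{3/4}\}\le\tfrac12.\label{e.L2}
\end{gather}
This is possible because $Z(0.95\zeta,0)<\infty$ and $(3/2)^{1/4}>1.1$. None
of these conditions involves~$M$.

\emph{The initial scale.} For every $u$,
\[
 G(u)\le\sum_{A\in\cA\,:\ \hgt(A)\ge u}q(A)
 +\sum_{A\in\cA\,:\ \diam(A)>M}q(A)\,e^{\gamma(\hgt(A)+2)}.
\]
The last sum is a tail of the convergent series $C_0$. Fix $M$ so large that
it is at most $\frac12g(4L)$. By~\eqref{e.L1}, we then
have~\eqref{e.induct} for $L\le u\le4L$.

\emph{The inductive step.} Let $u>4L$ and $t\in\Z\cap[u/3,2u/3]$. The
integers $u_1=t-1$ and $u_2=u-t-1$ lie in $[L,2u/3]$ and sum to $u-2$. Hence
\[
 u_1^{3/4}+u_2^{3/4}\ge(u-2)(2u/3)^{-1/4}\ge1.1\,u^{3/4},
\]
and the inductive hypothesis gives
$G(u_1)G(u_2)\le g(u)\exp\{2a-0.1\,u^{3/4}\}$. By \eqref{e.L1}
and~\eqref{e.L2}, each of the two terms in Lemma~\ref{l.submult} is at most
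$\frac12g(u)$.
\end{proof}

\section{The cut at a neck and the mass gap}\label{s.gap}

Fix $M$ as in Proposition~\ref{p.wide}. Constants may depend on it from now
on. The main theorems will follow quickly from the next estimate.

\begin{proposition}[Beyond the critical tilt]\label{p.core}
For every $\lambda>0$, there is $\theta>0$ such that
$Z(\zeta+\theta,\lambda)<\infty$.
\end{proposition}

\subsection{A differential inequality}

Put $M'=dM+2$. A \emph{neck} of $A\in\cA$ is a level
$t\in[M',\hgt(A)-M']$ that is not wide. Given a neck $t$, let $x$ be the
least element of the non-empty set $A[t]$, and let
$Q=x+\{-M,\dots,M\}^d$. This cube contains $A[t]$, and its cardinality
$N=(2M+1)^d$ is a constant. Cut $A$ at level $t$, and set
\[
 B^-=A^-\cup Q,\qquad B^+=A^+\cup Q.
\]
Every piece of the cut meets $Q$, so $B^-$ and $B^+$ are animals. Their
intersection is~$Q$.

\begin{lemma}[Cutting at a neck]\label{l.neck}
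In this construction:
\begin{enumerate}
\item $\max\{\hgt(B^-),\hgt(B^+)\}\le\hgt(A)\le\hgt(B^-)+\hgt(B^+)$;
\item $|R(B^-)|+|R(B^+)|\le|R(A)|+2N$;
\item $q(A)\le Cq(B^-)q(B^+)$; and
\item if $B^-$ and $B^+$ are known up to translation, then there are at most
$2^N$ possibilities for $A$, and $t$ is confined to an interval of length
two.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1).} Heights in $Q$ are within $dM+1<M'$ of $t$, and thus lie in
$(0,\hgt(A))$. This gives the first inequality. The second holds because
$B^-$ contains $0$ and $x$, while $B^+$ contains $x$ and the head of~$A$.

\textbf{(2).} The band of a point of $A^-$ meets $A$ only within $A^-$. The
band of a point of $A^+$ meets $A$ only within $A^+\cup A[t]\subseteq B^+$.
Hence $R(B^-)\setminus Q$ and $R(B^+)\setminus Q$ are disjoint subsets
of~$R(A)$.

\textbf{(3).} Suppose that $\omega$ spans $A$. Every vertex of $A^\pm$ is
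then joined, by an open path in $A^\pm$, to an endpoint of a crossing edge,
and this endpoint lies in~$Q$. Thus $\omega\cup E(Q)$ spans $B^-$ and
spans~$B^+$. These two events depend on the disjoint edge sets
$E(B^\pm)\setminus E(Q)$. Since $|E(Q)|\le dN$, \eqref{e.energy} gives
$\rho(A)\le p^{-2dN}\rho(B^-)\rho(B^+)$.

An edge of $\partial B^\pm$ with no endpoint in $Q$ is not a crossing edge,
and so it joins $A^\pm$ to the complement of~$A$. Therefore
$|\partial B^-|+|\partial B^+|\le|\partial A|+4dN$, and (3) holds with
$C=p^{-2dN}(1-p)^{-4dN}$.

\textbf{(4).} The base of $B^-$ is $0$, which fixes its position. The
extreme heights in $Q$ are $h(x)\pm M\|\ell\|_1$. As $M\|\ell\|_1\ge2$, they
lie on opposite sides of~$t$. Hence $Q$ has the same head as $B^-$ and the
same base as~$B^+$. The first fact locates $Q$, and the second then
locates~$B^+$. We now know $A\setminus Q=(B^-\cup B^+)\setminus Q$, and
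there are at most $2^N$ possibilities for $A\cap Q$. Finally, $t$ is within
one of the height of the centre of~$Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.core}]
Write $f_s(A)=q(A)e^{s\hgt(A)-\lambda|R(A)|}$. Let
$\cA_n=\{A\in\cA:\hgt(A)\le n\}$, and set $Z_n(s)=\sum_{A\in\cA_n}f_s(A)$.
Since $\sum_{A\in\cA}q(A)<\infty$, this function is finite and smooth, with
\[
 Z_n'(s)=\sum_{A\in\cA_n}\hgt(A)f_s(A).
\]
Let $s\in[\zeta,1.05\zeta]$. The constants below do not depend on $n$
or~$s$.

The animals with $\hgt(A)<8M'$ make a bounded contribution to $Z_n'(s)$. So
do those with $\wide(A)\ge\hgt(A)/2$, by Proposition~\ref{p.wide} applied to
each height window $[u,u+1)$. For any other animal, the necks form a set of
Lebesgue measure at least $\hgt(A)-2M'-\wide(A)\ge\hgt(A)/4$. Thus
\[
 Z_n'(s)\le C+4\sum_{A\in\cA_n}\int_{\{\text{necks of }A\}}f_s(A)\,dt.
\]
By Lemma~\ref{l.neck}(1)--(3), the integrand is at most
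$Cf_s(B^-)f_s(B^+)$, and both $B^-$ and $B^+$ have translates in~$\cA_n$. By
Lemma~\ref{l.neck}(4), each pair in $\cA_n\times\cA_n$ arises from a set of
$(A,t)$ of measure at most $2^{N+1}$. Hence $Z_n'(s)\le C+CZ_n(s)^2$. Since
$Z_n(s)\ge f_s(\{0\})=e^{-\lambda}$, there is a constant $C_2$ such that
\[
 Z_n'(s)\le C_2Z_n(s)^2\qquad\text{for all }n\ge0\text{ and }
 s\in[\zeta,1.05\zeta].
\]
In other words, $(1/Z_n)'\ge-C_2$. By Lemma~\ref{l.critical},
$Z_n(\zeta)\le Z(\zeta,\lambda)<\infty$. Taking
$\theta=\min\{0.05\zeta,\,(2C_2Z(\zeta,\lambda))^{-1}\}$, we find that
\[
 \frac1{Z_n(\zeta+\theta)}\ge\frac1{Z(\zeta,\lambda)}-C_2\theta
 \ge\frac1{2Z(\zeta,\lambda)}.
\]
Letting $n\to\infty$ gives $Z(\zeta+\theta,\lambda)\le2Z(\zeta,\lambda)$.
\end{proof}

\subsection{The mass gap and renewal abundance}\label{ss.main}

We will use Blackwell's renewal theorem~\cite[Section~XI.1]{Fel}. Let $F$ be
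a law on $(0,\infty)$ with finite mean $\bar h$, and let
$U=\sum_{n\ge0}F^{*n}$. Then $U([u,u+b))\to b/\bar h$ as $u\to\infty$. This
holds for every $b>0$ if $F$ is non-arithmetic, and for every positive
multiple $b$ of its span otherwise.

\begin{proof}[Proof of Theorem~\ref{t.gap}]
Take $\theta$ from Proposition~\ref{p.core} with $\lambda=1$. A sausage has
two renewal points, so
\[
 \Lambda(\zeta+\theta)\le e^2Z(\zeta+\theta,1)<\infty.
\]
In particular, $\Lambda$ is continuous at~$\zeta$. If $\Lambda(\zeta)<1$,
then $\Lambda(s)<1$ for some $s>\zeta$, and Lemma~\ref{l.critical} gives
$Z(s,0)<\infty$. This contradicts the definition of~$\zeta$. Hence
$\Lambda(\zeta)=1$. By Lemma~\ref{l.strings}, $\mu$ is therefore a
probability measure, and $\E_\mu[e^{\theta\hgt(S)}]=\Lambda(\zeta+\theta)$
is finite.

It remains to identify $\zeta$ with the stated limit. Let $F$ be the law of
$\hgt(S)$ under~$\mu$. It has an atom at $r$, so Blackwell's theorem applies
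with $b=r$. By Lemmas~\ref{l.strings} and~\ref{l.split}, for all large~$u$,
\begin{equation}\label{e.string}
 e^{\zeta u}\,\PP\bigl(\Str_{[u,u+r)}\bigr)
 =\int_{[u,u+r)}e^{-\zeta(t-u)}\,U(dt)\in[c,C].\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.abundance}]
With the same $\theta$, put $c_0=\theta/2$. By~\eqref{e.q},
\[
 \PP\bigl(\Cl_{[u,u+3r]},\,|R(\cC)|<c_0u\bigr)
 \le e^{-(\zeta+\theta)u+c_0u}Z(\zeta+\theta,1)=Ce^{-\zeta u-\theta u/2}.
\]
On the other hand, \eqref{e.q}, Lemma~\ref{l.strings} and~\eqref{e.string}
give
\[
 \PP(\Cl_{[u,u+3r]})\ge(1-p)^{2d}\,\PP(\Str_{[u,u+r)})\ge ce^{-\zeta u}.
\]
Divide the first bound by the second.
\end{proof}

\section{From the mass gap to the sharp asymptotics}\label{s.oz}

We finish by deriving Theorems~\ref{t.plane} and~\ref{t.oz}. Two lemmas
provide what renewal theory needs: a moment bound for all the pieces that
appear, and aperiodicity.

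Let $\gap(A)$ be the greatest length of an open interval that lies between
the extreme heights of $A$ and contains no renewal level.

\begin{lemma}[Moments of irreducible pieces]\label{l.moment}
For some $\eta>0$,
\[
 \sum_{A\in\cA}q(A)\,e^{\zeta\gap(A)+\eta\diam(A)}<\infty.
\]
\end{lemma}

\begin{proof}
Renewal levels are at least $r$ apart, so
$r|R(A)|\le\hgt(A)-\gap(A)+2r$. With $\lambda=\zeta r$, it follows that
$(\zeta+\theta)\hgt(A)-\lambda|R(A)|\ge(\zeta+\theta)\gap(A)-2\lambda$.
Proposition~\ref{p.core} thus gives $\theta>0$ for which
$\sum_Aq(A)e^{(\zeta+\theta)\gap(A)}$ is finite. By~\eqref{e.diam}, so is
$\sum_Aq(A)e^{c\diam(A)}$ for small~$c$. Apply H\"older's inequality to
these two sums.
\end{proof}

The \emph{increment} of a string is its head minus its base.

\begin{lemma}[Aperiodicity]\label{l.aperiodic}
The differences between increments of sausages generate~$\Z^d$.
\end{lemma}

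\begin{proof}
Let $H$ be the group that they generate. Take a unit lattice vector
$v'\perp v$ with $h(v')\ge0$. Add to $\{0,v,2v\}$ the vertex $v'$ if
$h(v')>0$, and the vertex $v+v'$ otherwise. The result is a sausage with
increment~$2v$. Since $\{0,v\}$ is also a sausage, $v\in H$. Hence $H$
contains the increment of every sausage, and so of every string. For any
unit lattice vector $z$, the extension~\eqref{e.extend} of $\{0,z\}$ is a
string with increment $2v+z$ or $2v-z$. Thus $z\in H$.
\end{proof}

\subsection{Point-to-plane asymptotics}

Let $F$, $U$ and $\bar h$ be as in the proof of Theorem~\ref{t.gap}. We need
Kendall's theorem~\cite[Theorem~15.1.1]{MT}: if $F$ has span $\delta$ and an
exponential moment, then $U(\{u\})=\delta/\bar h+O(e^{-cu})$ for
$u\in\delta\N$.

\begin{proof}[Proof of Theorem~\ref{t.plane}]
Consider three classes of animals in $\cA$: those with no renewal point,
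those whose only renewal point is the head, and those whose only renewal
point is the base. Let $\nu^\circ$, $\nu^-$ and $\nu^+$ be the measures
obtained by placing mass $q(A)e^{\zeta\hgt(A)}$ at $\hgt(A)$ for each $A$ in
the respective class. In each class $\gap(A)=\hgt(A)$, so these measures are
finite and have exponential moments by Lemma~\ref{l.moment}. The measure
$\nu=\nu^-*\nu^+$ has positive total mass $|\nu|$, thanks to $A=\{0\}$.
Splitting an animal at all its renewal points shows that
\[
 e^{\zeta u}\,\PP(\Cl_{\{u\}})=(1-p)^{2d}\,(\nu^\circ+\nu*U)(\{u\}),
 \qquad u\ge0.
\]
By Lemma~\ref{l.aperiodic}, the atoms of $F$ generate the group $h(\Z^d)$.
If this group is $\delta\Z$, Kendall's theorem gives the claim with
$\kappa=(1-p)^{2d}|\nu|\delta/\bar h$.

Otherwise $F$ is non-arithmetic. Put
$\Phi(y)=\int_{[y,\infty)}e^{-\zeta(t-y)}U(dt)$. As $U([t,t+r))\le1$ for
all~$t$, the function $\Phi$ is bounded on~$\R$, and Blackwell's theorem
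shows that $\Phi(y)\to1/(\zeta\bar h)$ as $y\to\infty$. By dominated
convergence,
\[
 e^{\zeta u}\,\PP(\Cl_{[u,\infty)})
 =(1-p)^{2d}\int\Phi(u-t)\,\nu(dt)+o(1)
 \longrightarrow\frac{(1-p)^{2d}|\nu|}{\zeta\bar h}.\qedhere
\]
\end{proof}

\subsection{The Ornstein--Zernike formula}

We use the lattice local central limit theorem~\cite[Section~22]{BR}. Let
$\pi$ be a law on $\Z^d$ with an exponential moment, mean $m$ and
covariance~$\Sigma$. If the differences of points in its support
generate~$\Z^d$, then $\Sigma$ is positive definite and, uniformly in
$z\in\Z^d$,
\begin{equation}\label{e.lclt}
 \pi^{*n}(z)=\frac{\exp\{-(z-nm)\cdot\Sigma^{-1}(z-nm)/(2n)\}}
 {(2\pi n)^{d/2}\sqrt{\det\Sigma}}+O\bigl(n^{-(d+1)/2}\bigr).
\end{equation}
The error is uniform over a compact family of exponential tilts of the law
that have a common exponential moment. Indeed, the Fourier proof uses only
bounds on the third moments, on $\Sigma^{-1}$, and on the modulus of the
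characteristic function away from zero, and these are uniform by
compactness.

\begin{proof}[Proof of Theorem~\ref{t.oz}]
\emph{The renewal equation.} By~\eqref{e.q}, $\tau(x)$ is the sum of
$(1-p)^{2d}q(A)$ over animals $A$ that contain $0$ and~$x$. Let
$\tau^\circ(x)$ be the part of this sum in which $A$ has no renewal level
$t$ with $0<t<h(x)$. For such $A$ we have $h(x)\le\gap(A)$. Each element of
$\cA$ accounts for at most $|A|^2\le C(1+\diam(A))^{2d}$ pairs $(A,x)$, so
Lemma~\ref{l.moment} gives
\begin{equation}\label{e.direct}
 \sum_x\tau^\circ(x)\,e^{\zeta h(x)+\eta|x|/2}<\infty.
\end{equation}
For $h(y)>0$, consider the animals that contain $0$ and $y$ and have no
renewal level in $(0,h(y))$. Let $\beta^-(y)$ be the sum of $q$ over those
in which $y$ is the head and a renewal point. Let $\beta^+(y)$ be the sum
over those in which $0$ is the base and a renewal point. Let $\sigma(y)$ be
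the sum over those with both properties, which are the sausages from $0$
to~$y$. Set all three functions to zero when $h(y)\le0$. Each is positive
at~$v$ and is bounded by $(1-p)^{-2d}\tau^\circ$. Splitting an animal that
contains $0$ and $x$ at all its renewal levels in $(0,h(x))$, we obtain from
Lemma~\ref{l.split} that
\begin{equation}\label{e.renewal}
 \tau=\tau^\circ+\beta*\sum_{n\ge0}\sigma^{*n},\qquad
 \text{where }\beta=(1-p)^{2d}\beta^-*\beta^+.
\end{equation}

\emph{The two bodies.} Write $f_w(x)=e^{w\cdot x}f(x)$ and
$\hat f(w)=\sum_xf_w(x)$. By~\eqref{e.direct}, there is an open ball $O$
about $w_0=\zeta\ell$ on which $\hat\tau^\circ$, $\hat\beta$ and
$\hat\sigma$ are finite and analytic. By~\eqref{e.renewal}, a point $w\in O$
lies in $\cD$ exactly when $\hat\sigma(w)<1$. Now
$\hat\sigma(w_0)=\Lambda(\zeta)=1$ and $\ell\cdot\nabla\hat\sigma>0$. The
Hessian of $\log\hat\sigma$ is the covariance of the law
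$\sigma_w/\hat\sigma(w)$, which is positive definite by
Lemma~\ref{l.aperiodic}. Thus $w_0\in\partial\cW$, and within $O$ the
boundary $\partial\cW$ is the analytic hypersurface $\{\hat\sigma=1\}$,
whose second fundamental form is positive definite.

The set $\cW$ is convex by H\"older's inequality, and it contains a
neighbourhood of the origin by~\eqref{e.diam}. A ray from the origin
therefore meets $\partial\cW$ at most once. Since $\ell$ was arbitrary,
$\cW$ is compact and the preceding description covers its whole boundary.
Hence $\cW$ is strictly convex, and its Gauss map is an analytic
diffeomorphism onto the sphere. Writing $w(\cdot)$ for the inverse map, we
have $\xi(x)=w(\hat x)\cdot x$. This function is positive and analytic away
from the origin, so $\partial K_\xi$ is analytic. The body $K_\xi$ is
strictly convex because it is the polar of a convex body with smooth
boundary.

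\emph{The asymptotic.} Let $\hat x$ range over a small closed neighbourhood
of the normal to $\cW$ at~$w_0$, so that $w=w(\hat x)$ stays in a compact
subset of~$O$. The functions $\tau^\circ_w$, $\beta_w$ and $\sigma_w$ decay
exponentially, and this and all the estimates below are uniform in~$\hat x$.
The function $\sigma_w$ is a probability law. Its mean
$m=\nabla\hat\sigma(w)$ is a positive multiple of $\hat x$, so $x=n_xm$ with
$n_x=|x|/|m|$. Let $\Sigma$ be its covariance, and put
$\alpha=m\cdot\Sigma^{-1}m$ and $\Gamma=\sum_{n\ge0}\sigma_w^{*n}$. Note
that $\Gamma\le1$, since each step strictly increases height.
By~\eqref{e.renewal},
\begin{equation}\label{e.conv}
 e^{\xi(x)}\tau(x)=\sum_{|y|\le\log^2|x|}\beta_w(y)\,\Gamma(x-y)
 +O\bigl(e^{-c\log^2|x|}\bigr).
\end{equation}
Fix such a $y$, and apply~\eqref{e.lclt} with $z=x-y$ to the terms of
$\Gamma(x-y)$ with $|n-n_x|\le n_x^{1/2}\log n_x$. The exponent is
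$-\alpha(n-n_x)^2/(2n_x)+o(1)$, and the error terms sum to
$O(n_x^{-d/2}\log n_x)$. For the other values of $n$ we have
$|x-y-nm|\ge|m|\,|n-n_x|/2$, so Bernstein's inequality gives
\[
 \sigma_w^{*n}(x-y)\le C\exp\bigl\{-c(n-n_x)^2/\max(n,n_x)\bigr\}.
\]
These terms sum to $O(e^{-c\log^2|x|})$. Summing the Gaussian terms over
$n$, we find that
\[
 \Gamma(x-y)=(2\pi n_x)^{-(d-1)/2}(\alpha\det\Sigma)^{-1/2}\,(1+o(1)).
\]
Substitution in~\eqref{e.conv} proves the formula on the chosen
neighbourhood, with
\[
 \Psi(\hat x)=\hat\beta(w)\Bigl(\frac{|m|}{2\pi}\Bigr)^{(d-1)/2}
 (\alpha\det\Sigma)^{-1/2}.
\]
This is a positive analytic function of~$\hat x$. As $\ell$ varies, the
interiors of finitely many such neighbourhoods cover the sphere. The
amplitudes agree on overlaps, because they are continuous and every
direction is a limit of directions of lattice points tending to infinity.
\end{proof}

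\end{document}
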